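\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{\bf The logarithmic threshold for the arrest of collapse in the
mass-critical Schr\"odinger equation with nonlinear or viscous damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the focusing mass-critical nonlinear Schr\"odinger equation with a
damping term that is weaker than the scale-invariant one by a factor $h$,
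evaluated at the amplitude or at the frequency. If $\int^\infty h(s)\,ds/s$
diverges, all $H^1$ solutions are global and bounded, in every dimension. If the
tail of this integral is $o((\ln\ln s)^{-3})$, an open set of solutions blows up
in dimensions $d\le3$. For $h(s)\sim\ln^{-\gamma}s$, collapse is therefore
prevented exactly when $\gamma\le1$. Earlier results located the threshold only
among powers. We also prove that a scale-invariant damping of small size $\delta$
stops the collapse only when the $H^1$ norm has reached
$\exp(\delta^{-1+o(1)})$.
\end{abstract}

\section{Introduction}

Wave collapse is the concentration of a wave at a point in finite time. Its
standard model, which for $d=2$ describes the self-focusing of a laser beam, is
the mass-critical nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
iu_t+\Delta u+|u|^{\frac4d}u=0,\qquad x\in\R^d,\ t>0.
\end{equation}
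With $p=2+\frac4d$, it conserves the mass, the energy and the momentum,
$$
M(u)=\int|u|^2,\qquad E(u)=\frac12\int|\nabla u|^2-\frac1p\int|u|^p,\qquad
P(u)=\operatorname{Im}\int\bar u\nabla u .
$$
Let $Q$ be the positive radial $H^1$ solution of $\Delta Q-Q+Q^{1+4/d}=0$.
Solutions in $H^1$ with $M(u)<M(Q)$ are global \cite{W83}. Slightly above this
mass there is a stable blow-up with the log-log rate
$\|\nabla u(t)\|_{L^2}^2\sim\ln|\ln(T-t)|/(T-t)$, established by Perelman
\cite{Pe} and by Merle and Rapha\"el \cite{MR03,MR05,MR06}.

A real medium absorbs waves of high amplitude or short wavelength, and it is a
classical question how strong the absorption has to be to stop the collapse
\cite{Fi,FK,PSS}. It has been studied for the power laws
\begin{equation}\label{power}
iu_t+\Delta u+|u|^{\frac4d}u+i\delta|u|^mu=0
\quad\text{and}\quad
iu_t+\Delta u+|u|^{\frac4d}u+i\delta(-\Delta)^su=0,
\end{equation}
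where $\delta>0$. For the first equation, global existence under sufficiently
strong damping was obtained in \cite{PSS,AS,ACS}. Darwich \cite{Da12,Da14}
showed for $d\le4$ that the scale-invariant power $m=4/d$ suffices for every
$\delta>0$, while log-log blow-up persists for $m=0$ and for $1\le m<4/d$. For
the second equation, Darwich and Molinet \cite{DM} proved the corresponding
alternative, with threshold $s=1$. For a slightly supercritical focusing term we
refer to \cite{ASh}.

In both equations the threshold power is the one dictated by scaling. These
results do not say whether a scale-invariant damping is really needed, nor what
happens to a damping that is weaker than the critical power but stronger than
all lower powers. To answer this, we consider
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
iu_t+\Delta u+|u|^{\frac4d}u+i\delta\,\cD(u)=0,& x\in\R^d,\ t>0,\\
u(0)=u_0\in H^1(\R^d),&
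\end{array}\right.
\end{equation}
with either of the two damping terms
$$
\textbf{Case I: }\ \cD(u)=h(|u|)\,|u|^{\frac4d}u,\qquad\qquad
\textbf{Case II: }\ \cD(u)=-h(|\nabla|)\Delta u .
$$
Throughout, $h\in C^\infty([0,\infty))$ satisfies, for some constants $A_k$,
\begin{equation}\label{H}
h>0,\qquad h'\le0,\qquad (sh(s))'\ge0,\qquad
|s^kh^{(k)}(s)|\le A_kh(s)\quad(k\ge1).
\end{equation}
The choice $h\equiv1$ gives the two scale-invariant equations in \eqref{power}.
Our main result reads as follows.

\begin{theorem}\label{main}
Let $h$ satisfy \eqref{H}, let $\cD$ be as in Case I or Case II, and put
\begin{equation}\label{Theta}
\Theta(s)=\int_s^\infty\frac{h(r)}{r}\,dr\in(0,\infty],\qquad
\mu=\limsup_{s\to\infty}\,(\ln\ln s)^3\,\Theta(s)\in[0,\infty].
\end{equation}

{\rm(i)} Let $d\ge1$ and $\Theta(1)=\infty$. Then for every $\delta>0$ and every
$u_0\in H^1$ the solution of \eqref{eq} is global, and
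$$
\sup_{t\ge0}\|u(t)\|_{H^1}+\|u\|_{L^p((0,\infty)\times\R^d)}<\infty .
$$

For $d\le3$ there are $\kappa_0,\alpha_0>0$, depending only on $d$, such that
the following two statements hold.

{\rm(ii)} Let $\delta>0$ and $\delta\mu<\kappa_0$. Then for every $\alpha>0$
there is a nonempty open set of $u_0\in H^1$ with $M(u_0)<M(Q)+\alpha$ whose
solutions blow up at a finite time $T$ and satisfy
\begin{equation}\label{rate}
\|\nabla u(t)\|_{L^2}\le C(d)\Bigl(\frac{\ln|\ln(T-t)|}{T-t}\Bigr)^{\frac12}
\qquad\text{for $t$ close to $T$}.
\end{equation}
Moreover, if $\mu<\infty$, then every $u_0\in H^1$ with
\begin{equation}\label{data}
M(u_0)<M(Q)+\alpha_0,\qquad E(u_0)<0,\qquad P(u_0)=0
\end{equation}
leads to such a blow-up for all sufficiently small $\delta>0$.

{\rm(iii)} Let $h\equiv1$ and let $u_0$ satisfy \eqref{data}. Then there are
$c=c(d)>0$ and $C=C(d,u_0)$ such that, for all sufficiently small $\delta>0$,
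\begin{equation}\label{peak}
\exp\Bigl(\frac{c}{\delta|\ln\delta|^3}\Bigr)\le
\sup_{t\ge0}\|\nabla u(t)\|_{L^2}\le\exp\Bigl(\frac C\delta\Bigr).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Let $d\le3$, $\delta>0$, $\gamma>0$ and $h(s)=\ln^{-\gamma}(a+s)$ with
$a\ge e^\gamma$. In both cases, all $H^1$ solutions of \eqref{eq} are global if
and only if $\gamma\le1$.
\end{corollary}

We add some comments on the scope of these statements.

\begin{remark}
(i) Write $\ln^{[j]}$ for the $j$-fold logarithm and let $a$ be large. Part (i)
applies to $h(s)=\prod_{j=1}^k\bigl(\ln^{[j]}(a+s)\bigr)^{-1}$ for every $k$. So
the global existence results of \cite{Da14,DM} extend to dampings that vanish in
the scaling limit. On the other side, the blow-up results of \cite{Da14,DM} need
$h$ to decay like a power, and part (ii) replaces this by a logarithm.

(ii) The threshold is sharp among powers of $\ln s$, but a gap remains at the
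next order. For $h(s)\sim(\ln s)^{-1}(\ln\ln s)^{-\nu}$ we obtain global
existence if $\nu\le1$, and blow-up if $\nu>4$, or if $\nu=4$ and $\delta$ is
small. We do not decide the range $1<\nu<4$. The factor $|\ln\delta|^3$ in
\eqref{peak} reflects the same gap.

(iii) Parts (ii) and (iii) use the spectral property of Merle and Rapha\"el,
stated in Lemma \ref{known}(c). Its published proof is analytic for $d=1$ and
numerically assisted for $d=2,3$. Part (i) does not use it. In Case I the
condition $P(u_0)=0$ can be removed by a Galilean transformation.
\end{remark}

Both halves of the theorem rest on one observation: a bubble whose width passes
from $\lambda$ to $\lambda/2$ loses a mass of order at least $\delta h$,
evaluated at a power of $1/\lambda$. If these losses are not summable, the
collapse cannot be completed. We make this precise by counting time intervals of
fixed space-time norm (Lemma \ref{count}), a device that Tao \cite{Tao} used for
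the logarithmically supercritical wave equation.

For blow-up we use the almost self-similar profiles and the local virial
identity of Merle and Rapha\"el \cite{MR03,MR05}. Planchon and Rapha\"el
\cite{PR} showed that their analysis tolerates perturbations, and
\cite{Da14,DM} follow that route. In \cite{Da14,DM} the rescaled damping is a
positive power of $\lambda$, which is far below the radiative correction
responsible for the log-log law. Here it can be as large as
$|\ln\lambda|^{-1}(\ln|\ln\lambda|)^{-4}$, which is the size of that correction
up to factors $|\ln\lambda|^{o(1)}$. We therefore do not propagate the log-log
regime. Instead we derive three one-sided differential inequalities (Lemmas
\ref{damp}, \ref{virial} and \ref{scale}) and show that they close by
themselves, with a corrected value of $-\ln\lambda$ as the time variable (Lemma
\ref{trap}).

\section{Preliminaries and basic properties of \eqref{eq}}

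We write $f(z)=|z|^{4/d}z$, $(v,w)=\operatorname{Re}\int v\bar w$ and
$E'(v)=-\Delta v-f(v)$. For a time interval $I$ we set
$X(I)=L^\infty(I;H^1)\cap L^p(I;W^{1,p})$. We use the Gagliardo--Nirenberg
inequalities
\begin{equation}\label{GN}
\int|v|^p\le C\|v\|_{L^2}^{\frac4d}\|\nabla v\|_{L^2}^2,\qquad
\int|v|^{p+\frac{2p}d}\le C\|v\|_{L^2}^{\frac{2p}d}\|\nabla v\|_{L^p}^p .
\end{equation}
The local theory follows Kato's method \cite{Ka,Ca}; compare \cite{DM} for Case
II.

\begin{lemma}\label{local}
Let $d\ge1$ and $0\le\delta\le\bar\delta$. For $u_0\in H^1$, problem \eqref{eq}
has a unique maximal solution
$u\in C([0,T);H^1)\cap L^p_{\rm loc}([0,T);W^{1,p})$. If $T<\infty$, then
$\|\nabla u(t)\|_{L^2}\to\infty$ as $t\to T$. Moreover
\begin{equation}\label{mass}
M(u(t))+2\delta\int_0^t(\cD(u),u)\,dt'=M(u_0),
\end{equation}
and there are $\eta>0$ and $A\ge2$, depending only on $d,h,\bar\delta$, such
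that for every $I=[t_1,t_2]\subset[0,T)$,
\begin{equation}\label{step}
\int_I\int|u|^p\le\eta\quad\Longrightarrow\quad
\|u\|_{X(I)}\le A\|u(t_1)\|_{H^1}.
\end{equation}
\end{lemma}

\begin{proof}
In Case I let $S(t)=e^{it\Delta}$ and $F(u)=if(u)-\delta\cD(u)$. In Case II let
$S(t)=e^{it\Delta}e^{-\delta tg(|\nabla|)}$ with $g(s)=s^2h(s)$, and
$F(u)=if(u)$. Then \eqref{eq} reads
$$
u(t)=S(t)u_0+\int_0^tS(t-t')F(u(t'))\,dt',
$$
where $F$ is $C^1$ and $|DF(z)|\le C|z|^{4/d}$ by \eqref{H}.

We first check that the kernels of $e^{-rg(|\nabla|)}$, $r>0$, are bounded in
$L^1$. Choose $R$ with $rg(R)=1$ and put $\tilde g(s)=rg(Rs)$. By \eqref{H},
$\tilde g(s)\le s$ for $s\le1$, $\tilde g(s)\ge s$ for $s\ge1$, and
$|s^k\tilde g^{(k)}|\le C_k\tilde g$. Hence
$m(\xi)=e^{-\tilde g(|\xi|)}-e^{-|\xi|^2}$ satisfies
$|\xi|^k|\nabla^km|\le C_k\min(|\xi|,|\xi|^{-1})$. Its smooth restriction to
$|\xi|\sim2^j$ thus has a kernel of $L^1$ norm at most $C2^{-|j|}$, and we sum
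over $j\in\mathbb Z$.

It follows that $\|e^{it\Delta}e^{-rg(|\nabla|)}\|_{L^{p'}\to L^p}\le
C|t|^{-2/p}$ for all $r\ge0$. The operators $S(t-t')$, $S(t)S(t')^*$ and
$S(t)^*S(t')$ are of this form, with time difference $\pm(t-t')$. So the $TT^*$
argument and the Hardy--Littlewood--Sobolev inequality give, uniformly in
$\delta$,
\begin{equation}\label{str}
\Bigl\|S(t)v+\int_0^tS(t-t')G(t')\,dt'\Bigr\|_{L^\infty_tL^2_x\cap L^p_{t,x}}
\le C\bigl(\|v\|_{L^2}+\|G\|_{L^{p'}_{t,x}}\bigr).
\end{equation}
Applied to $u$ and $\nabla u$, this yields
$$
\|u\|_{X(I)}\le C\|u(t_1)\|_{H^1}+C\|u\|_{L^p(I\times\R^d)}^{4/d}\|u\|_{X(I)},
$$
which proves \eqref{step}. Since
$\|u\|_{L^p(I\times\R^d)}\le C|I|^{1/p}\|u\|_{X(I)}$, the same estimates give a
contraction on a ball of $X(I)$ in the metric of $L^\infty_tL^2_x\cap L^p_{t,x}$,
with $|I|$ depending on the datum only through its $H^1$ norm. This proves
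existence, uniqueness and the blow-up alternative. Finally
$u\in C^1([0,T);H^{-1})$, and pairing the equation with $iu$ gives \eqref{mass}.
\end{proof}

\begin{lemma}\label{laws}
Let $d\le3$.

{\rm(a)} The functions $E(u(t))$ and $P(u(t))$ are locally absolutely continuous
on $[0,T)$, with
\begin{equation}\label{EP}
\frac{dE}{dt}=-\delta(\nabla\cD(u),\nabla u)+\delta(\cD(u),f(u)),\qquad
\frac{dP}{dt}=-2\delta(i\cD(u),\nabla u),
\end{equation}
and $(\nabla\cD(u),\nabla u)\ge0$.

{\rm(b)} Let $u$ solve \eqref{nls} on $[0,t_1]$, and let $u_\delta$ solve
\eqref{eq} with the same datum. Then $u_\delta$ exists on $[0,t_1]$ for small
$\delta$, and $u_\delta(t_1)\to u(t_1)$ in $H^1$ as $\delta\to0$.
\end{lemma}

\begin{proof}
(a) Let $\Pi_n$ be a smooth cutoff to frequencies $|\xi|\le n$. Differentiate
$E(\Pi_nu)$ and $P(\Pi_nu)$. The Hamiltonian part of the equation contributes
only through $\Pi_nf(u)-f(\Pi_nu)$. Since $H^1\subset L^{2+8/d}$, this
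difference tends to zero in $L^{p'}_tW^{1,p'}_x\cap L^2_{t,x}$ on compact time
intervals, so its contribution vanishes in the limit.

In Case I, $\cD(u)$ belongs to the same space, and we may pass to the limit in
the damping terms. Writing $\cD(u)=a(|u|)u$, we have
$$
(\nabla\cD(u),\nabla u)=\int a(|u|)|\nabla u|^2+|u|a'(|u|)\,|\nabla|u||^2\ge0,
$$
because $sa(s)$ is nondecreasing. In Case II,
$(\nabla\cD(v),\nabla v)=\|h(|\nabla|)^{1/2}\Delta v\|_{L^2}^2$, and
\begin{equation}\label{CS}
|(\cD(v),f(v))|\le\tfrac12(\nabla\cD(v),\nabla v)+\tfrac12h(0)\|f(v)\|_{L^2}^2 .
\end{equation}
With $v=\Pi_nu$ and $\delta>0$, this shows that $h(|\nabla|)^{1/2}\Delta u$ is
in $L^2_{t,x}$ on compact time intervals. We may again pass to the limit.

(b) With $S$ and $F$ as in the previous proof, write
$$
u_\delta-u=\rho_\delta+\int_0^tS(t-t')\bigl[F(u_\delta)-F(u)\bigr]dt',\qquad
\rho_\delta=S(t)u_0+\int_0^tS(t-t')F(u)\,dt'-u .
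$$
On $[0,t_1]$, $\rho_\delta$ is bounded in $L^\infty_tH^1_x$. It tends to zero in
$L^\infty_tL^2_x$, since $f(u)\in C_tL^2_x$ and $S(t)\to e^{it\Delta}$ strongly,
locally uniformly in $t$. So it also tends to zero in $L^p_{t,x}$. Divide
$[0,t_1]$ into finitely many intervals on which $\|u\|_{L^p_{t,x}}$ is small. By
\eqref{str} and a continuity argument, $u_\delta-u\to0$ in
$L^\infty_tL^2_x\cap L^p_{t,x}$ on the part of $[0,t_1]$ where $u_\delta$ exists.
Then \eqref{step} bounds $u_\delta$ in $H^1$, so it exists on $[0,t_1]$.

By (a) and \eqref{CS}, $E(u_\delta(t_1))\le E(u(t_1))+C\delta$. As
$u_\delta(t_1)\to u(t_1)$ in $L^2\cap L^p$, we get
$\limsup\|\nabla u_\delta(t_1)\|_{L^2}\le\|\nabla u(t_1)\|_{L^2}$. The
convergence is therefore strong in $H^1$.
\end{proof}

Next we collect the published facts about $Q$ that we need. Let
$$
\Lambda=\frac d2+y\cdot\nabla,\qquad
L_+=-\Delta+1-\Bigl(1+\frac4d\Bigr)Q^{\frac4d},\qquad
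L_-=-\Delta+1-Q^{\frac4d}.
$$
The operator $\Lambda$ is antisymmetric, and direct computation gives
\begin{equation}\label{alg}
\begin{gathered}
(E'(v),\Lambda v)=2E(v),\qquad (\Lambda Q,|y|^2Q)=-\|yQ\|_{L^2}^2,\\
L_-(yQ)=-2\nabla Q,\qquad L_-(|y|^2Q)=-4\Lambda Q .
\end{gathered}
\end{equation}
For $\e=\e_1+i\e_2\in H^1$ we set
$$
\cN^2=\int|\nabla\e|^2+\int|\e|^2e^{-|y|},\qquad
H(\e)=\int|\nabla\e|^2+\frac2d\int Q^{\frac4d-1}(y\cdot\nabla Q)
\Bigl[\Bigl(1+\frac4d\Bigr)\e_1^2+\e_2^2\Bigr].
$$
For $d\le3$, the Poincar\'e and Sobolev inequalities on balls give
\begin{equation}\label{loc}
\int e^{-a|y|}|\e|^r\le C_a\cN^r\qquad\Bigl(a>0,\ 2\le r\le2+\frac8d\Bigr).
\end{equation}

\begin{lemma}\label{known}
Let $d\le3$.

{\rm(a)} {\rm(\cite{W85,Kw})} $L_+$ has no nonzero radial element in its kernel.
(For $d=1$, radial means even.)

{\rm(b)} {\rm(cf. \cite{HK,MR05})} If $\|\nabla v_n\|_{L^2}=\|\nabla Q\|_{L^2}$,
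$\limsup M(v_n)\le M(Q)$ and $\limsup E(v_n)\le0$, then $v_n\to Q$ in $H^1$ up
to translations and phases.

{\rm(c)} {\rm(\cite{MR05} for $d=1$, \cite{FMR} for $d=2,3$; see also
\cite{YRZ})} There is $c>0$ such that $H(\e)\ge c\cN^2$ whenever $\e_1$ is
orthogonal to $Q,\Lambda Q,y_jQ$ and $\e_2$ is orthogonal to
$\Lambda Q,\Lambda^2Q,\partial_jQ$, $1\le j\le d$.

{\rm(d)} {\rm(\cite{MR05})} If $\alpha_0$ is small and $u_0$ satisfies
\eqref{data}, then the solution of \eqref{nls} blows up in finite time.
\end{lemma}

The form $H$ and the scalar products in (c) are continuous for the norm $\cN$.
Removing a finite-dimensional component, we obtain for all $\e\in H^1$
\begin{equation}\label{coer}
\begin{split}
H(\e)\ge c\cN^2-C\bigl[&(\e_1,Q)^2+(\e_1,\Lambda Q)^2+|(\e_1,yQ)|^2\\
&+(\e_2,\Lambda Q)^2+(\e_2,\Lambda^2Q)^2+|(\e_2,\nabla Q)|^2\bigr].
\end{split}
\end{equation}

\section{Bootstrap arguments and the proof of Theorem \ref{main}}

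\subsection{Iteration procedure for the space-time norm}

The next lemma turns the finite mass loss in \eqref{mass} into a bound on the
number of times that \eqref{step} has to be applied.

\begin{lemma}\label{count}
Let $d\ge1$ and $0<\delta\le\bar\delta$. There are $B\ge2$ and $C$, depending
only on $d,h,\bar\delta$ and $\|u_0\|_{H^1}$, such that for every integer
$n\ge1$ and every $t<T$,
$$
\int_0^t\int|u|^p\ge n\eta\quad\Longrightarrow\quad
\int_B^{B^{n+1}}\frac{h(s)}s\,ds\le\frac C\delta .
$$
\end{lemma}

\begin{proof}
Choose consecutive intervals $I_1,\dots,I_n$, starting at $0$, with
$\int_{I_j}\int|u|^p=\eta$. By \eqref{step},
$\|u\|_{X(I_j)}\le A^j\|u_0\|_{H^1}$. Let $K\ge1$.

\textbf{Case I.} We separate the regions $|u|\le K$ and $|u|>K$. The
monotonicity of $h$ and the second inequality in \eqref{GN} give
$$
\eta\le\frac1{h(K)}\int_{I_j}(\cD(u),u)
+CK^{-\frac{2p}d}\bigl(A^j\|u_0\|_{H^1}\bigr)^{p+\frac{2p}d}.
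$$

\textbf{Case II.} Let $\Pi_K$ be a smooth cutoff to frequencies $|\xi|\le K$.
Then
$$
\|\nabla\Pi_Ku\|_{L^2}^2\le\frac{(\cD(u),u)}{h(K)},\qquad
\|u-\Pi_Ku\|_{L^p}\le\frac CK\|\nabla u\|_{L^p}.
$$
So the first inequality in \eqref{GN} gives
$$
\eta\le\frac{CM(u_0)^{2/d}}{h(K)}\int_{I_j}(\cD(u),u)
+CK^{-p}\bigl(A^j\|u_0\|_{H^1}\bigr)^p .
$$

In either case take $K=B^j$, with $B$ so large that the last term is at most
$\eta/2$ for all $j\ge1$. Then $h(B^j)\le C\int_{I_j}(\cD(u),u)$. Summing over
$j$ and using \eqref{mass}, we obtain
$$
\frac1{\ln B}\int_B^{B^{n+1}}\frac{h(s)}s\,ds\le\sum_{j=1}^nh(B^j)
\le\frac{CM(u_0)}\delta ,
$$
as claimed.
\end{proof}

\subsection{Differential inequalities near the ground state}

In this subsection and the next, $d\le3$ and $\delta\ge0$, and the constants
$c,C,c_1,C_0,C_1$ depend only on $d$. We write $H^k_a$ for the space with norm
$\|e^{a\langle y\rangle}v\|_{H^k}$. We begin with a variant of the profiles of
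\cite{MR03}.

\begin{lemma}\label{profile}
For small $|b|$ there are radial functions $Q_b$, continuous in $b$ with values
in $H^3_{1/4}$ and $C^1$ in $b$ with values in $H^2_{1/4}$, such that
\begin{equation}\label{Qb}
\|Q_b-Q\|_{H^3_{1/4}}+\bigl\|\partial_bQ_b+\tfrac i4|y|^2Q\bigr\|_{H^2_{1/4}}
\le C|b|
\end{equation}
and, with $\Gamma=e^{-c_1/|b|}$ (and $\Gamma=0$ for $b=0$),
\begin{equation}\label{Qbeq}
E'(Q_b)=-Q_b+ib\Lambda Q_b+\Psi_b,\qquad
\|\Psi_b\|_{H^1_{1/8}}+|E(Q_b)|\le C\Gamma .
\end{equation}
\end{lemma}

\begin{proof}
For $0\le a\le\frac12$, the operator $-\Delta+1:H^2_a\to H^0_a$ is an
isomorphism, and $L_+$ is a compact perturbation of it. By Lemma \ref{known}(a),
$L_+$ is an isomorphism on the real radial subspaces. Since
$H^2\subset L^\infty$, the implicit function theorem applies. For each real
radial $V$ that is small in $L^\infty$, it gives a real radial solution $R[V]$
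of
$$
\Delta R-R+f(R)+VR=0,
$$
which is close to $Q$ in $H^2_{1/2}$ and is $C^1$ in $V$.

Let $\chi$ be a smooth radial cutoff, equal to $1$ near the origin, with support
so small that $W(y)=\frac14|y|^2\chi(y)$ is sufficiently small in $L^\infty$.
Put $W_b(y)=W(by)$ and $R_b=R[W_b]$. From
$$
(L_+-W_b)(R_b-Q)=W_bQ+O\bigl(\|R_b-Q\|_{H^2_{1/2}}^2\bigr)\quad\text{in }H^0_{1/2}
$$
we get $\|R_b-Q\|_{H^2_{1/2}}\le Cb^2$. The equation then gives the same bound,
and continuity in $b$, in $H^3_{1/3}$. For $b\ne0$,
$$
\bigl(-\Delta+1-f'(R_b)-W_b\bigr)\partial_bR_b=(\partial_bW_b)R_b,\qquad
|\partial_bW_b|\le C|b||y|^2 .
$$
The operator on the left is a small perturbation of $L_+$, so
$\|\partial_bR_b\|_{H^2_{1/3}}\le C|b|$. In particular $b\mapsto R_b\in H^2_{1/3}$
is $C^1$ at $b=0$ as well.

Now $Q_b=e^{-ib|y|^2/4}R_b$ satisfies \eqref{Qb} and the equation in
\eqref{Qbeq}, with
$$
\Psi_b=-\tfrac14b^2|y|^2\bigl(1-\chi(by)\bigr)Q_b .
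$$
This function is supported in $|y|\ge c/|b|$, which gives its bound. Finally
$2E(Q_b)=(E'(Q_b),\Lambda Q_b)=(\Psi_b,\Lambda Q_b)$.
\end{proof}

We work in the open subset of $H^1$
$$
\cT=\bigl\{v:\ M(v)<M(Q)+\alpha_0,\ \ E(v)<\alpha_0\|\nabla v\|_{L^2}^2\bigr\}.
$$

\begin{lemma}\label{modul}
For every sufficiently small $\eta_0>0$, the following holds if $\alpha_0$ is
small. Each $v\in\cT$ has a unique decomposition (with $\theta$ taken modulo
$2\pi$)
$$
v(x)=\lambda^{-\frac d2}e^{i\theta}\,w\Bigl(\frac{x-z}\lambda\Bigr),\qquad
w=Q_b+\e,\qquad |b|+\|\e\|_{H^1}\le\eta_0,
$$
such that
\begin{equation}\label{orth}
(\e,\Lambda Q_b)=(\e,i\Lambda Q_b)=(\e,i\Lambda^2Q_b)=(\e,y_jQ_b)=0,
\qquad1\le j\le d.
\end{equation}
It depends continuously on $v$, and the parameters $\lambda,\theta,z,b$ are
$C^1$ in time along any solution of \eqref{eq} that stays in $\cT$.
\end{lemma}

\begin{proof}
By Lemma \ref{known}(b), $v$ is arbitrarily close to $Q$ up to scaling, phase
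and translation when $\alpha_0$ is small. At $Q$, the four kinds of parameters
generate the directions $\Lambda Q$, $-\frac i4|y|^2Q$, $iQ$, $\partial_kQ$.
Their scalar products with $\Lambda Q$, $i\Lambda Q$, $i\Lambda^2Q$, $y_jQ$ form
a triangular matrix, because $(Q,\Lambda Q)=0$. Its diagonal entries are
$$
\|\Lambda Q\|_{L^2}^2,\qquad\tfrac14\|yQ\|_{L^2}^2,\qquad
-\|\Lambda Q\|_{L^2}^2,\qquad-\tfrac12\|Q\|_{L^2}^2 .
$$
So the implicit function theorem gives the decomposition. It also gives the time
regularity, since $u\in C^1_tH^{-1}_x$ and the test functions in \eqref{orth}
are continuous in $b$ with values in $H^1_{1/8}$.
\end{proof}

The number $\eta_0$ will be decreased finitely many times, depending only on
$d$. After that we fix $\alpha_0$ so that Lemmas \ref{modul} and \ref{known}(d)
hold.

Consider a solution $u$ on a time interval on which it stays in $\cT$. Then
$\lambda\|\nabla u\|_{L^2}$ is bounded above and below, $E(w)=\lambda^2E(u)$ and
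$P(w)=\lambda P(u)$. In the time variable $d\tau=dt/\lambda^2$,
\begin{equation}\label{weq}
w_\tau=-iE'(w)+\frac{\lambda_\tau}\lambda\Lambda w-i\theta_\tau w
+\frac{z_\tau}\lambda\cdot\nabla w-D,
\end{equation}
where $D=\delta h(\lambda^{-d/2}|w|)f(w)$ in Case I and
$D=-\delta h(|\nabla|/\lambda)\Delta w$ in Case II. The size of $D$ is measured
by
\begin{equation}\label{omega}
\omega=\omega(\lambda)=\delta\bigl[h(\lambda^{-1/4})+h(0)\lambda^{1/2}\bigr].
\end{equation}

\begin{lemma}\label{damp}
We have $\|D\|_{H^{-1}}\le C\omega$. For every $K\ge0$ there is $C_K=C_K(d)$
such that
\begin{equation}\label{dE}
\frac d{d\tau}\bigl(E(u)+K|P(u)|^2\bigr)\le C_K\,\omega\lambda^{-2}
\qquad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{EP}, the left side of \eqref{dE} multiplied by $\lambda^2$ equals
\begin{equation}\label{dE2}
-(\nabla D,\nabla w)+(D,f(w))-4KP(w)\cdot(iD,\nabla w).
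\end{equation}
The quantities $\|w\|_{H^1}$, $|P(w)|$ and $\|f(w)\|_{L^1\cap L^2}$ are bounded.
If $\lambda\ge1$, then $\delta h\le\omega$ everywhere, and the bounds below hold
without any splitting. So let $\lambda<1$.

\textbf{Case I.} Where $\lambda^{-d/2}|w|<\lambda^{-1/4}$, we have
$|w|^{4/d}\le\lambda^{2-1/d}\le\lambda^{1/2}$. Elsewhere
$h(\lambda^{-d/2}|w|)\le h(\lambda^{-1/4})$. Thus $|D|\le\omega(|f(w)|+|w|)$ and
$\|D\|_{L^2}\le C\omega$. Since $(\nabla D,\nabla w)\ge0$, both claims follow.

\textbf{Case II.} Let $\Sigma=(\delta h(|\nabla|/\lambda))^{1/2}$, so that
$D=-\Sigma^2\Delta w$. Splitting frequencies at $|\xi|=\lambda^{3/4}$, we find
$\|\Sigma^2\nabla w\|_{L^2}+\|\Sigma\nabla w\|_{L^2}^2\le C\omega$, which gives
the first claim, and
$$
\|\Sigma f(w)\|_{L^2}^2\le\delta h(\lambda^{-1/4})\|f(w)\|_{L^2}^2
+C\delta h(0)\lambda^{\frac{3d}4}\|f(w)\|_{L^1}^2\le C\omega .
$$
With $Z=\|\Sigma\Delta w\|_{L^2}$, the expression \eqref{dE2} is therefore at
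most $-Z^2+C(1+K)\omega^{1/2}Z\le C_K\omega$.
\end{proof}

We turn to the equations for the parameters. Put
$m_1=\lambda_\tau/\lambda+b$, $m_2=\theta_\tau-1$ and $m_3=z_\tau/\lambda$. By
\eqref{weq} and \eqref{Qbeq},
\begin{equation}\label{eeq}
\e_\tau+b_\tau\partial_bQ_b=m_1\Lambda w-im_2w+m_3\cdot\nabla w+\mathcal R-D,
\end{equation}
where $\mathcal R=-i[\Psi_b-\Delta\e+\e-ib\Lambda\e-f(w)+f(Q_b)]$. From
\eqref{Qb}, \eqref{Qbeq} and \eqref{loc},
\begin{equation}\label{Rest}
|(\mathcal R-L_-\e_2+iL_+\e_1,\varphi)|
\le C\bigl(|b|\cN+\cN^2+\Gamma\bigr)\|\varphi\|_{H^1_{1/8}} .
\end{equation}
Also, \eqref{orth} and \eqref{Qb} imply
\begin{equation}\label{almost}
|(\e_1,\Lambda Q)|+|(\e_1,yQ)|+|(\e_2,\Lambda Q)|+|(\e_2,\Lambda^2Q)|
\le C|b|\cN .
\end{equation}

\begin{lemma}\label{param}
The parameters satisfy
\begin{align}
|b_\tau|+|m_1|+|m_2|+|m_3|&\le C(\cN+\omega+\Gamma),\label{m}\\
|(\e_2,\nabla Q)|&\le C\bigl(|P(w)|+\eta_0\cN\bigr),\label{mom}\\
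|m_3|&\le C\bigl(|P(w)|+\eta_0\cN+\omega+\Gamma\bigr).\label{m3}
\end{align}
\end{lemma}

\begin{proof}
Differentiate \eqref{orth} and insert \eqref{eeq}. This gives a linear system
for $(m_1,b_\tau,m_2,m_3)$. Up to the signs of its columns, its matrix differs
by $O(\eta_0)$ from the invertible matrix in the proof of Lemma \ref{modul}. Its
right side is $O(\cN+\omega+\Gamma)$ by \eqref{Rest} and Lemma \ref{damp}. This
proves \eqref{m}.

Since $Q_b$ is radial,
$P(w)=2\operatorname{Im}\int\bar\e\,\nabla Q_b
+\operatorname{Im}\int\bar\e\,\nabla\e$. The last term is at most
$\|\e\|_{L^2}\cN$, and \eqref{mom} follows.

In the equation obtained from $(\e,y_jQ_b)=0$, the scalar products of $y_jQ_b$
with $\partial_bQ_b$, $\Lambda Q_b$ and $iQ_b$ vanish by parity. Using \eqref{m},
\eqref{Rest} and \eqref{alg}, we are left with
$$
\tfrac12M(Q_b)\,m_3=-2(\e_2,\nabla Q)+O(\eta_0\cN+\omega+\Gamma).
$$
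Together with \eqref{mom} this gives \eqref{m3}.
\end{proof}

The next lemma is the local virial estimate of \cite{MR03,MR05} in the presence
of damping. It requires only an upper bound on the energy.

\begin{lemma}\label{virial}
There is $C_0>0$ such that, with
$$
\cE(u)=E(u)+C_0|P(u)|^2,\qquad q=\lambda^2\max\{\cE(u),0\},
$$
we have
\begin{equation}\label{db}
b_\tau\ge c\,\cN^2-C(q+\omega+\Gamma).
\end{equation}
\end{lemma}

\begin{proof}
We differentiate $(\e,i\Lambda Q_b)=0$ and use \eqref{weq}. By \eqref{orth} and
the antisymmetry of $\Lambda$,
$$
(\Lambda w,i\Lambda Q_b)=-(\e,i\Lambda^2Q_b)=0,\qquad
(iw,i\Lambda Q_b)=(\e,\Lambda Q_b)=0,
$$
and $(\nabla Q_b,i\Lambda Q_b)=0$ by parity. Hence
\begin{equation}\label{vir}
a\,b_\tau=G(\e)-2E(w)+m_3\cdot(\nabla\e,i\Lambda Q_b)-(D,i\Lambda Q_b),
\end{equation}
where
\begin{align*}
a&=(\partial_bQ_b,i\Lambda Q_b)-(\e,i\Lambda\partial_bQ_b)
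=\tfrac14\|yQ\|_{L^2}^2+O(\eta_0),\\
G(\e)&=2E(Q_b+\e)-(E'(Q_b+\e),\Lambda Q_b).
\end{align*}

We expand $G$ in powers of $\e$. For Schwartz functions $\e$, \eqref{alg} gives
$G(\e)=(E'(Q_b+\e),\Lambda\e)$. Therefore $G(0)=0$, and by \eqref{Qbeq} the
linear part of $G$ is
$$
-(\Lambda E'(Q_b),\e)=(\Lambda Q_b-ib\Lambda^2Q_b-\Lambda\Psi_b,\e).
$$
Under \eqref{orth} this is $O(\Gamma)$. The quadratic part is
$$
\int|\nabla\e|^2-(f'(Q_b)\e,\e)+\tfrac12\bigl(f''(Q_b)[\e,\e],\Lambda Q_b\bigr),
$$
where $f'$ and $f''$ are real derivatives. At $b=0$ it equals $H(\e)$. For
$d\le3$, $f''$ is locally H\"older continuous with exponent $\frac13$, and
$Q_b$, $\Lambda Q_b$ decay exponentially. So the quadratic part is
$H(\e)+O(|b|^{1/3}\cN^2)$. By \eqref{loc} and \eqref{GN}, the Taylor remainder
is at most
$$
C\int e^{-c|y|}|\e|^{\frac73}+C\int|\e|^p\le C\eta_0^{1/3}\cN^2 .
$$
Altogether,
\begin{equation}\label{G}
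G(\e)=H(\e)+O\bigl(\eta_0^{1/3}\cN^2+\Gamma\bigr).
\end{equation}

In the same way, \eqref{Qbeq} and \eqref{orth} give
$E(w)=-(\e,Q_b)+O(\cN^2+\Gamma)$. Thus $|E(w)|\le C\eta_0$ and
$$
|(\e_1,Q)|\le|E(w)|+C(\eta_0\cN+\Gamma).
$$
This bound, \eqref{almost} and \eqref{mom} control all the scalar products in
\eqref{coer}. The term with $m_3$ in \eqref{vir} is at most $C|m_3|\cN$, which
we estimate by \eqref{m3} and Young's inequality. For small $\eta_0$ and a
suitable $C_0$ we arrive at
$$
a\,b_\tau\ge c\,\cN^2-2E(w)-|E(w)|-C_0|P(w)|^2-C(\omega+\Gamma).
$$
For either sign of $E(w)$ we have $2E(w)+|E(w)|+C_0|P(w)|^2\le3q$, and
\eqref{db} follows.
\end{proof}

From now on we use \eqref{dE} with $K=C_0$. Our last inequality compares $b$
with the speed of concentration. The corrections to $-\ln\lambda$ are chosen to
remove $\cN$ from it.

\begin{lemma}\label{scale}
There is $C_1>0$ such that the continuous functions on $\cT$
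$$
\ell=-\ln\lambda-J+C_1b,\qquad\ell^-=-\ln\lambda-J-C_1b,\qquad
\text{where }J=\frac{(\e,|y|^2Q)}{\|yQ\|_{L^2}^2},
$$
differ from $-\ln\lambda$ by at most $1$ and satisfy
\begin{equation}\label{dl}
\ell_\tau\ge b-\frac{|b|}4-C(q+\omega),\qquad
\ell^-_\tau\le b+\frac{|b|}4+C(q+\omega).
\end{equation}
\end{lemma}

\begin{proof}
Take the scalar product of \eqref{eeq} with $|y|^2Q$. By \eqref{Qb} and
\eqref{alg}, the coefficient of $m_1$ is $-\|yQ\|_{L^2}^2+O(|b|+\cN)$, and the
coefficients of $b_\tau$, $m_2$, $m_3$ are $O(|b|+\cN)$. By \eqref{Rest},
\eqref{alg} and \eqref{almost},
$$
(\mathcal R,|y|^2Q)=-4(\e_2,\Lambda Q)+O(|b|\cN+\cN^2+\Gamma)
=O(b^2+\cN^2),
$$
since $\Gamma\le Cb^2$. With \eqref{m} we obtain
$J_\tau=-m_1+O(b^2+\cN^2+\omega)$, that is,
$$
\bigl|(-\ln\lambda-J)_\tau-b\bigr|\le C(b^2+\cN^2+\omega).
$$
Now fix $C_1$ so large that the term $C_1c\,\cN^2$ coming from \eqref{db}
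absorbs $C\cN^2$. Then decrease $\eta_0$ so that the remaining multiples of
$b^2$ add up to at most $|b|/4$, and so that $|J|+C_1|b|\le1$.
\end{proof}

\subsection{Bootstrap procedure for the speed of collapse}

With $c_1$ from Lemma \ref{profile}, we define a barrier and a family of open
subsets of $H^1$ by
$$
\beta(r)=\frac{c_1}{8\ln r},\qquad
\cO(r)=\bigl\{v\in\cT:\ \ell>r,\ \ b>2\beta(\ell),\ \ \cE(v)<0\bigr\}
\qquad(r\ge2).
$$
We first show that the undamped flow enters all these sets.

\begin{lemma}\label{enter}
Let $u$ solve \eqref{nls} with a datum satisfying \eqref{data}. Then for every
$r\ge2$ there is $t_1<T$ with $u(t_1)\in\cO(r)$.
\end{lemma}

\begin{proof}
The conservation laws give $u(t)\in\cT$ and $\cE(u(t))<0$ for all $t<T$, so
$q=\omega=0$. By Lemma \ref{known}(d), $\lambda\to0$, and hence
$\ell,\ell^-\to\infty$, as $t\to T$. If $b\le0$ at all times, then $\ell^-$
would be nonincreasing by \eqref{dl}. So $b>0$ at some time. It stays positive,
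because $b_\tau\ge-C\Gamma\ge-C|b|$. From then on $\ell_\tau\ge b/2$, and
\eqref{db} gives
$$
\frac d{d\tau}e^{\frac{c_1}{2b}}\le Cb^{-2}e^{-\frac{c_1}{2b}}\le Cb\le C\ell_\tau .
$$
Thus $\frac{c_1}{2b}\le\ln\ell+O(1)$ as $t\to T$. In particular
$b>\frac{c_1}{4\ln\ell}=2\beta(\ell)$ for $t$ close to $T$.
\end{proof}

The following lemma is the main step for blow-up. It shows that the damped
solution stays above the barrier as long as the damping still to come is small.

\begin{lemma}\label{trap}
There are $\kappa_1>0$ and $\ell_*\ge2$, depending only on $d$, with the
following property. Let $u_0\in\cO(\ell_*)$, $\ell_0=\ell(u_0)$ and
$\ell_\infty\in(\ell_0,\infty]$. Suppose that a continuous function $\Omega$
satisfies, for all $r\in[\ell_0,\ell_\infty)$,
\begin{equation}\label{Om}
\omega(e^{1-r})\le\Omega(r)\le\frac1r,\qquad
\int_r^{\ell_\infty}\Omega(r')\ln r'\,dr'\le\frac{\kappa_1}{\ln^2r}.
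\end{equation}
Then there is a finite $T_1\le T$ such that $u(t)\in\cT$ on $[0,T_1)$ and
$\ell\to\ell_\infty$ as $t\to T_1$. If $\ell_\infty=\infty$, then $T=T_1$ and
\eqref{rate} holds.
\end{lemma}

\begin{proof}
The function $\omega(\lambda)$ is nondecreasing and $\lambda\le e^{1-\ell}$. So
$\omega\le\Omega(\ell)$ whenever $\ell_0\le\ell<\ell_\infty$. Consider the
conditions
\begin{equation}\label{boot}
u(t)\in\cT,\qquad\ell_0\le\ell<\ell_\infty,\qquad b>\beta(\ell),\qquad
q<\ell^{-1/2}.
\end{equation}
Whenever they hold, \eqref{dl} gives, for large $\ell_*$,
\begin{equation}\label{mono}
\ell_\tau\ge\tfrac34b-C\ell^{-1/2}\ge\tfrac12b\ge\tfrac12\beta(\ell).
\end{equation}
They hold at $t=0$ and hence, by \eqref{mono} and continuity, on a maximal
interval $[0,T_1)$ with $0<T_1\le T$. On this interval $\ell$ is strictly
increasing, and we use it as the independent variable. Note that
$d\tau\le C\ln\ell\,d\ell$ and that $\lambda$ is comparable to $e^{-\ell}$.

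\emph{Step 1: the energy.} We integrate \eqref{dE} and use $\cE(u_0)<0$. With
$\Omega(r)\le1/r$ this gives
\begin{equation}\label{q}
q(\ell)\le C\int_{\ell_0}^\ell e^{-2(\ell-r)}\Omega(r)\ln r\,dr
\le C\,\frac{\ln\ell}\ell .
\end{equation}
For any two values $\ell_1<\ell_2$ taken on $[0,T_1)$, Fubini's theorem and
\eqref{Om} now give
\begin{equation}\label{qint}
\begin{split}
\int_{\ell_1}^{\ell_2}(q+\omega)\,d\ell
&\le C\int_{\ell_0}^{\ell_1}e^{-2(\ell_1-r)}\Omega(r)\ln r\,dr
+C\int_{\ell_1}^{\ell_2}\Omega(r)\ln r\,dr\\
&\le C\,\frac{\ln\ell_1}{\ell_1}+\frac{C\kappa_1}{\ln^2\ell_1}.
\end{split}
\end{equation}

\emph{Step 2: the barrier.} We claim that $b>\frac32\beta(\ell)$ on $[0,T_1)$.
If not, let $\ell_2$ be the first value at which $b=\frac32\beta$, and let
$\ell_1<\ell_2$ be the last earlier value at which $b=2\beta$. On
$[\ell_1,\ell_2]$ we have $0<b\le2\beta(\ell)$, and so $\Gamma\le\ell^{-4}$. By
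\eqref{db} and \eqref{mono},
$$
\frac{d(b^2)}{d\ell}=\frac{2b}{\ell_\tau}\,b_\tau\ge-C(q+\omega+\ell^{-4})
\qquad\text{on }[\ell_1,\ell_2].
$$
We integrate and use \eqref{qint}. If $\kappa_1$ is small and $\ell_*$ is large,
then
$$
b(\ell_2)^2\ge4\beta(\ell_1)^2-C\,\frac{\ln\ell_1}{\ell_1}
-\frac{C\kappa_1}{\ln^2\ell_1}\ge3\beta(\ell_1)^2 .
$$
But $b(\ell_2)^2=\frac94\beta(\ell_2)^2\le\frac94\beta(\ell_1)^2$, a
contradiction.

\emph{Step 3: the final time.} Since $dt=\lambda^2d\tau$,
\begin{equation}\label{time}
T_1-t\le C\int_{\ell(t)}^\infty e^{-2r}\ln r\,dr\le Ce^{-2\ell(t)}\ln\ell(t),
\end{equation}
so $T_1$ is finite. For large $\ell_*$, \eqref{q} gives
$$
q\le\tfrac12\ell^{-1/2},\qquad
\frac{E(u)}{\|\nabla u\|_{L^2}^2}=\frac{E(w)}{\|\nabla w\|_{L^2}^2}\le Cq
\le\frac{\alpha_0}2,
$$
and the mass is nonincreasing. Suppose that $T_1<T$. Then $u(T_1)\neq0$ because
$\lambda$ is bounded, and so $u(T_1)\in\cT$. In view of Step 2, the only
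condition in \eqref{boot} that can fail at $T_1$ is $\ell<\ell_\infty$. Hence
$\ell(T_1)=\ell_\infty<\infty$. If instead $T_1=T$, then $\lambda\to0$ by Lemma
\ref{local}, so $\ell\to\infty$ and $\ell_\infty=\infty$.

In the latter case \eqref{time} gives
$\|\nabla u\|_{L^2}^2\le Ce^{2\ell}\le C\ln\ell/(T-t)$. It also gives
$\ell\le|\ln(T-t)|$ for $t$ close to $T$. These two bounds prove \eqref{rate}.
\end{proof}

\subsection{From the lemmas to the threshold: the proof of Theorem \ref{main}}

\emph{Proof of} (i). Since $\Theta(1)=\infty$, there is $n$ with
$\int_B^{B^{n+1}}h(s)\,ds/s>C/\delta$, where $B$ and $C$ are the constants of
Lemma \ref{count}. That lemma shows that $\int_0^t\int|u|^p<n\eta$ for all
$t<T$. Applying \eqref{step} at most $n$ times, we get
\begin{equation}\label{bound}
\sup_{t<T}\|u(t)\|_{H^1}\le A^n\|u_0\|_{H^1}.
\end{equation}
Hence $T=\infty$, and (i) follows.

\medskip\noindent
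\emph{Proof of} (ii). Let $\kappa_0=\kappa_1/6$, suppose that
$\delta\mu<\kappa_0$, and set
$$
\Omega(r)=\omega(e^{1-r})
=\delta\bigl[h(e^{(r-1)/4})+h(0)e^{(1-r)/2}\bigr].
$$
By \eqref{Theta}, for all large $r$,
$$
\int_r^\infty\Omega=\delta\bigl[4\Theta(e^{(r-1)/4})+2h(0)e^{(1-r)/2}\bigr]
\le\frac{4\kappa_0}{\ln^3r}.
$$
As $\Omega$ is nonincreasing,
$\Omega(r)\le\frac2r\int_{r/2}^\infty\Omega\le\frac1r$ for large $r$. Moreover,
by Fubini's theorem,
$$
\int_r^\infty\Omega(r')\ln r'\,dr'
=\ln r\int_r^\infty\Omega+\int_r^\infty\Bigl(\int_{r'}^\infty\Omega\Bigr)
\frac{dr'}{r'}\le\frac{6\kappa_0}{\ln^2r}.
$$
So there is $r_0\ge\ell_*$ such that \eqref{Om} holds for $r\ge r_0$ with
$\ell_\infty=\infty$. By Lemma \ref{trap}, every datum in $\cO(r_0)$ leads to
finite-time blow-up with \eqref{rate}. Since $\Omega$ is proportional to
$\delta$, the same $r_0$ works for all smaller $\delta$.

The open set $\cO(r_0)\cap\{M<M(Q)+\alpha\}$ is nonempty. Indeed, $(1+\rho)Q$
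satisfies \eqref{data} and has mass below $M(Q)+\alpha$ for small $\rho>0$, and
Lemma \ref{enter} applies to it. This proves the first assertion.

For the second, fix $\delta_1>0$ with $\delta_1\mu<\kappa_0$ and take the
corresponding $r_0$. By Lemma \ref{enter}, the undamped solution with datum
$u_0$ lies in $\cO(r_0)$ at some time $t_1$. By Lemma \ref{laws}(b), so does the
damped solution for all small $\delta\le\delta_1$. It therefore blows up and
satisfies \eqref{rate}.

\medskip\noindent
\emph{Proof of} (iii). Let $h\equiv1$ and $\delta\le1$. In the proof of (i) we
can take $n\le C/\delta$, so \eqref{bound} gives the upper bound in
\eqref{peak}.

For the lower bound, Lemmas \ref{enter} and \ref{laws}(b) provide a time $t_1$
such that $u(t_1)\in\cO(\ell_*)$ for all small $\delta$, with $\ell(u(t_1))$
bounded as $\delta\to0$. We apply Lemma \ref{trap} from time $t_1$, with
$$
\Omega\equiv2\delta,\qquad
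\ell_\infty=\frac{\kappa_1}{2\delta|\ln\delta|^3}.
$$
For small $\delta$ and $\ell_*\le r<\ell_\infty$ we have
$\omega(e^{1-r})\le2\delta\le1/r$ and $\ln\ell_\infty\le|\ln\delta|$, so that
$$
\int_r^{\ell_\infty}2\delta\ln r'\,dr'\le2\delta\ell_\infty|\ln\delta|
=\frac{\kappa_1}{|\ln\delta|^2}\le\frac{\kappa_1}{\ln^2r}.
$$
Thus \eqref{Om} holds, and $\ell$ reaches $\ell_\infty$. It follows that
$\sup_t\|\nabla u(t)\|_{L^2}\ge ce^{\ell_\infty}$, which gives the lower bound
in \eqref{peak}. \qed

\medskip\noindent
\emph{Proof of Corollary} \ref{cor}. The function $h(s)=\ln^{-\gamma}(a+s)$
satisfies \eqref{H}, since $-sh'/h\le\gamma/\ln a\le1$. If $\gamma\le1$, then
$\Theta(1)=\infty$ and part (i) applies. If $\gamma>1$, then
$\Theta(s)=O(\ln^{1-\gamma}s)$, so $\mu=0$ and part (ii) applies for every
$\delta>0$. \qed

\end{document}
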